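\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Nar}{\mathsf{Nar}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{The skein action on noncrossing partitions via tensor squares}
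\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rhoades's theorem that the symmetric group acts by skein
relations on the span of the noncrossing partitions of $\{1,\dots,n\}$. The proof
includes the isomorphism type of the module, the action of rotation and reflection,
and the equivariant resolution of crossings. We wedge together the indicator vectors
of the blocks of a set partition and take the tensor square. The skein relations then
become a one-line identity for four vectors with sum zero. The only outside result
needed is Pieri's rule. We also deduce the associated cyclic sieving theorems.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The aim of this paper is a short construction of the \emph{skein action} of the
symmetric group $\symm_n$, discovered by Rhoades \cite{Rhoades}. The underlying
$\QQ$-vector space $V(n)$ has as its basis the noncrossing partitions of
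$[n] := \{1,\dots,n\}$. The transposition $s_i = (i,i+1)$ acts by an operator $\tau_i$
which exchanges $i$ and $i+1$ and, when this creates a crossing, replaces the result by
a signed sum of two, three, or four noncrossing partitions.

Let $V(n,k,s) \subseteq V(n)$ be spanned by the noncrossing partitions with $k$ blocks,
$s$ of them singletons. Let $P(n) \supseteq V(n)$ be spanned by all set partitions of
$[n]$. It carries a signed permutation action $w \star \pi = \pm w(\pi)$. Precise
definitions, with the signs of \cite{Rhoades}, are in Sections~\ref{Background}
and~\ref{Skein}. The following statement collects the main results of \cite{Rhoades}.

\begin{theorem}[Rhoades]
\label{main}
Let $n \geq 1$.
\begin{enumerate}
\item The rule $s_i.v = \tau_i(v)$ defines an action of $\symm_n$ on $V(n)$ by integer
matrices, and each $V(n,k,s)$ is a submodule.
\item For $n \geq 2k > 0$ we have $V(n,k,0) \cong S^{(k,k,1^{n-2k})}$. Whenever
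$V(n,k,s) \neq 0$,
\[
V(n,k,s) \cong \Ind_{\symm_{n-s} \times \symm_s}^{\symm_n}
\bigl(S^{(k-s,\,k-s,\,1^{n-2k+s})} \otimes \triv\bigr).
\]
\item There is a unique $\symm_n$-equivariant linear map $p: P(n) \to V(n)$ which is the
identity on $V(n)$. It has integer coefficients. If $\pi$ is noncrossing and $s_i(\pi)$
is not, then $p(s_i(\pi)) = -\tau_i(\pi)$.
\item If $\pi$ and $w(\pi)$ are both noncrossing, then $w.\pi = w \star \pi$. In
particular, on $V(n,k,0)$ the long cycle acts as $(-1)^{n-1}$ times rotation, and the
long element acts as $(-1)^{\lfloor n/2 \rfloor}$ times reflection.
\end{enumerate}
\end{theorem}

Write $x_B \in \QQ^n$ for the indicator vector of $B \subseteq [n]$. To a set partition
$\pi = \{B_1,\dots,B_k\}$ we attach the tensor
\begin{equation}
\label{Phi}
\Phi(\pi) := (x_{B_1} \wedge \cdots \wedge x_{B_k}) \otimes
(x_{B_1} \wedge \cdots \wedge x_{B_k}).
\end{equation}
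Squaring removes the dependence on the order of the blocks, so $\Phi$ is
$\symm_n$-equivariant. The proof consists of three observations about $\Phi$ and a
truncation $\phi$ of it which accounts for singletons.
\begin{enumerate}
\item[(a)] If two blocks vary while their union stays fixed, then the wedge product is an
additive function of one of them. All the skein relations therefore follow from the
identity
\[
(y_1+y_2)^{\otimes 2} + (y_1+y_3)^{\otimes 2} + (y_1+y_4)^{\otimes 2}
= y_1^{\otimes 2} + y_2^{\otimes 2} + y_3^{\otimes 2} + y_4^{\otimes 2}
\qquad (y_1+y_2+y_3+y_4 = 0).
\]
\item[(b)] The leading term of $\phi(\pi)$ lists the minima and the maxima of the blocks,
and these determine $\pi$ when it is noncrossing.
\item[(c)] The tensor $\phi(\pi)$ is fixed by a Young subgroup with $k$ factors. When there
are no singletons, it lies in a module which has only one irreducible constituent with
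at most $k$ rows.
\end{enumerate}
Observations (a) and (b) give parts (1), (3), and (4) of the theorem, and (c) gives
part (2).

Let us compare this with earlier proofs. In \cite{Rhoades} the Coxeter relations are
checked case by case, with expressions of up to sixteen terms. The isomorphism type
comes from Young symmetrizers and a dimension count through polygon dissections, and the
long cycle requires a further inductive calculation. Kim and Rhoades \cite{KR} gave a
conceptual proof inside an exterior algebra on $2n$ generators. They build their vectors
by applying differential `block operators' to a top form, and they derive the skein
relations from a five-term identity among these operators. Independently, Patrias,
Pechenik, and Striker \cite{PPS} realized the singleton-free modules by signed sums of
products of minors, indexed by jellyfish tableaux, which obey a five-term recurrence.
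Fraser, Patrias, Pechenik, and Striker \cite{FPPS} simplified and extended that
construction using the Grassmann--Cayley algebra. Kim \cite{Kim} explained the skein
relations by the Ptolemy relation, through an embedding into a module of matchings; his
proof of injectivity uses the irreducibility established in \cite{Rhoades}.

The closest work is \cite{KR}. Our vectors $\phi(\pi)$ are their fermions in other
coordinates (see Section~\ref{Closing}), so we claim no new module. The simplification
comes from viewing these vectors as truncated squares. The five-term identity is then
replaced by (a), and no sign in the expansion of $\phi(\pi)$ ever has to be computed.
Together with (c), this leaves a proof with no operator calculus, no tableaux, and no
dimension count.

Several ingredients are borrowed. The relation in Lemma~\ref{seven} is Rule~1 of Kenyon
and Wilson \cite{KW}, from the theory of groves; we prove directly that $\Phi$ satisfies
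it. Signed sums over pairs of transversals, such as \eqref{Phi}, are familiar from the
all minors matrix tree theorem \cite{Chaiken}, and related vectors occur in the study of
electrical networks \cite{Lam,BGKT}. Leading terms are used to prove linear independence
in \cite{PPS,FPPS}. The encoding of a noncrossing partition by minima and maxima is
classical, and it underlies a bijection of Pechenik \cite{Pechenik}. Kim \cite{Kim} uses
Pieri's rule to locate the flag shape in an induced module; we use it to prove
irreducibility as well.

The paper is laid out as follows. {\bf Section~\ref{Background}} fixes notation, and
{\bf Section~\ref{Skein}} defines the operators $\tau_i$. In
{\bf Section~\ref{Symmetric}} we prove (a) and (b) and obtain the action.
{\bf Section~\ref{Module}} finds its isomorphism type, and
{\bf Section~\ref{Resolving}} completes the proof of Theorem~\ref{main}.
{\bf Section~\ref{Applications}} derives the cyclic sieving results which motivated
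\cite{Rhoades}. {\bf Section~\ref{Closing}} gives the dictionary with \cite{KR}.

\section{Background}
\label{Background}

Let $\Pi(n)$ be the set of partitions of the set $[n]$. A \emph{crossing} of
$\pi \in \Pi(n)$ is a quadruple $a<b<c<d$ with $a,c$ in one block and $b,d$ in another.
The existence of a crossing depends only on the cyclic order of $[n]$, and it is
unaffected by reversing that order. Let $NC(n)$ be the set of partitions with no
crossing. Let $NC(n,k)$ consist of those with $k$ blocks, and $NC(n,k,s)$ of those with
$k$ blocks of which exactly $s$ are singletons. The spaces $P(n)$, $V(n)$, and $V(n,k,s)$
have bases $\Pi(n)$, $NC(n)$, and $NC(n,k,s)$ over $\QQ$. We write
$\Sing(\pi) := \{i : \{i\} \in \pi\}$.

A permutation $w \in \symm_n$ sends $\pi$ to $w(\pi) := \{w(B) : B \in \pi\}$. For
$S \subseteq [n]$, let $\varepsilon(w,S)$ be $-1$ raised to the number of inversions of
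$w$ among the elements of $[n] \setminus S$. This is the sign of a bijection between two
ordered sets, so $\varepsilon(vw,S) = \varepsilon(v,w(S))\,\varepsilon(w,S)$. Hence
\begin{equation}
w \star \pi := \varepsilon(w,\Sing(\pi))\, w(\pi)
\end{equation}
is an action of $\symm_n$ on $P(n)$. We have $s_i \star \pi = s_i(\pi)$ if $i$ or $i+1$ is
a singleton, and $s_i \star \pi = -s_i(\pi)$ otherwise. This is the $\star$ action of
\cite{Rhoades}.

For $\lambda \vdash n$, let $S^\lambda$ be the corresponding irreducible
$\QQ\symm_n$-module, so that $S^\lambda \otimes \sign \cong S^{\lambda'}$. We use
\emph{Pieri's rule} \cite[Sections 7.15 and 7.18]{Stanley} in the following form. For
$\nu \vdash n-m$, the module induced from $S^\nu \otimes \triv_{\symm_m}$ (respectively
$S^\nu \otimes \sign_{\symm_m}$) is the sum, without multiplicities, of the $S^\mu$ for
which $\mu$ is obtained from $\nu$ by adding $m$ boxes, no two in the same column
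(respectively row).

\section{Skein relations}
\label{Skein}

Suppose that $U$ is the union of two blocks of $\pi \in \Pi(n)$. For
$\varnothing \neq X \subsetneq U$, let $\pi_X$ be the partition obtained by replacing
these two blocks with $X$ and $U \setminus X$.

\begin{defn}
\label{tau}
Let $\pi \in NC(n)$ and $1 \leq i < n$.
\begin{enumerate}
\item[(i)] If $i$ or $i+1$ is a singleton of $\pi$, then $\tau_i(\pi) := s_i(\pi)$.
\item[(ii)] If $i$ and $i+1$ lie in the same block, then $\tau_i(\pi) := -\pi$.
\item[(iii)] Otherwise $\pi$ has distinct blocks $A \cup \{i\}$ and $B \cup \{i+1\}$, where
$A$ and $B$ are nonempty and avoid $i, i+1$. Let $U$ be the union of these blocks and put
\begin{equation}
\label{skein}
\tau_i(\pi) := \pi + \pi_{\{i,i+1\}} - [\,|A|>1\,]\,\pi_A - [\,|B|>1\,]\,\pi_B,
\end{equation}
where a bracket is $1$ if its condition holds and $0$ if not.
\end{enumerate}
\end{defn}

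\begin{lemma}
\label{noncrossing}
Every term of $\tau_i(\pi)$ is noncrossing, has as many blocks as $\pi$, and has
singleton set $s_i(\Sing(\pi))$. The partition $s_i(\pi)$ has a crossing exactly in case
{\rm (iii)}.
\end{lemma}

\begin{proof}
The claims about blocks and singletons are immediate from the definition. In case (i)
the relative order of the non-singletons does not change, and in case (ii) we have
$s_i(\pi) = \pi$.

In case (iii), read $[n]$ in the order $i+1,\dots,n,1,\dots,i$. Since $\pi$ is
noncrossing, all of $B$ precedes all of $A$. Thus $s_i(\pi)$ has a crossing $i+1,b,a,i$,
and each of $\{i,i+1\}$, $A$, $B$ is a cyclic interval of $U$. No element of $U$ lies
between two elements of a third block, for it is a blockmate of the first letter $i+1$ or
of the last letter $i$. So any division of $U$ into two cyclic intervals gives a
noncrossing partition.
\end{proof}

Thus $\tau_i$ extends to a linear operator on $V(n)$ preserving each $V(n,k,s)$, and it is
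the operator defined in \cite[Section 4]{Rhoades}. There the partition $s_i(\pi)$ of case
(iii) is called \emph{almost noncrossing}, and the right side of \eqref{skein} is written
$\sigma(s_i(\pi))$.

\section{The symmetric group action}
\label{Symmetric}

Let $e_1,\dots,e_n$ be the standard basis of $\QQ^n$, and for $I = \{i_1<\dots<i_k\}$ put
$e_I := e_{i_1} \wedge \cdots \wedge e_{i_k}$. The space
$E := \bigwedge \QQ^n \otimes \bigwedge \QQ^n$ has basis $\{e_I \otimes e_J\}$, and
$\symm_n$ acts on it by permuting the $e_i$. We call this the \emph{ordinary} action. As
on $P(n)$, there is also a signed action
\[
w \star (e_I \otimes e_J) := \varepsilon(w, I \cap J)\, w(e_I \otimes e_J).
\]

Let $x_B := \sum_{i \in B} e_i$ and define $\Phi(\pi) \in E$ by \eqref{Phi}. A
\emph{transversal} of $\pi$ is a set containing exactly one element of each block.
Expanding the wedge products gives
\begin{equation}
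\label{expansion}
\Phi(\pi) = \sum_{I,J \text{ transversals of } \pi} \pm\, e_I \otimes e_J.
\end{equation}
Every transversal contains $\Sing(\pi)$. Let $\pr_S: E \to E$ be the projection which
keeps the terms with $I \cap J = S$, and define a linear map $\phi: P(n) \to E$ by
\[
\phi(\pi) := \pr_{\Sing(\pi)} \Phi(\pi).
\]
For the ordinary action we have $w\Phi(\pi) = \Phi(w(\pi))$, and so
$w\phi(\pi) = \phi(w(\pi))$. All terms of $\phi(\pi)$ have $I \cap J = \Sing(\pi)$, and
therefore
\begin{equation}
\label{equivariant}
\phi(w \star \pi) = w \star \phi(\pi).
\end{equation}

\begin{lemma}
\label{seven}
Let $U$ be the union of two blocks of $\pi \in \Pi(n)$, and write
$U = X_1 \sqcup X_2 \sqcup X_3 \sqcup X_4$ with each $X_j$ nonempty. Then
\[
\sum_{j=2}^4 \Phi(\pi_{X_1 \cup X_j}) = \sum_{j=1}^4 \Phi(\pi_{X_j}).
\]
\end{lemma}

\begin{proof}
Let $z$ be the wedge product of the $x_C$ over the remaining blocks $C$. For
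$X \subseteq U$ put
\[
y_X := x_X \wedge x_U \wedge z = x_X \wedge x_{U \setminus X} \wedge z.
\]
The second expression shows that $\Phi(\pi_X) = y_X^{\otimes 2}$. The first shows that
$y_X$ is additive in $X$ and that $y_U = 0$. With $y_j := y_{X_j}$, we get
\[
\sum_{j=2}^4 (y_1+y_j)^{\otimes 2} - \sum_{j=1}^4 y_j^{\otimes 2}
= y_1 \otimes y_U + y_U \otimes y_1 = 0. \qedhere
\]
\end{proof}

\begin{lemma}
\label{intertwine}
For $\pi \in NC(n)$ we have $\phi(\tau_i(\pi)) = s_i \star \phi(\pi)$.
\end{lemma}

\begin{proof}
By \eqref{equivariant}, we must show that $\phi(\tau_i(\pi)) = \phi(s_i \star \pi)$. In
cases (i) and (ii) we already have $\tau_i(\pi) = s_i \star \pi$. In case (iii),
Lemma~\ref{seven} for the sets $\{i\}, A, B, \{i+1\}$ reads
\[
\Phi(\pi) + \Phi(s_i(\pi)) + \Phi(\pi_{\{i,i+1\}})
= \Phi(\pi_{\{i\}}) + \Phi(\pi_A) + \Phi(\pi_B) + \Phi(\pi_{\{i+1\}}).
\]
Apply $\pr_S$ with $S = \Sing(\pi)$. The singleton sets of all seven partitions contain
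$S$. By \eqref{expansion}, a term vanishes if its partition has an additional singleton.
In each of the other terms, $\Phi$ becomes $\phi$. The result is
$\phi(\tau_i(\pi)) = -\phi(s_i(\pi)) = \phi(s_i \star \pi)$.
\end{proof}

\begin{lemma}
\label{independent}
The vectors $\phi(\pi)$ for $\pi \in NC(n)$ are linearly independent. So are the vectors
$\Phi(\pi)$ for $\pi \in NC(n)$.
\end{lemma}

\begin{proof}
Let $\Min(\pi)$ and $\Max(\pi)$ be the sets of smallest and of largest elements of the
blocks. These are transversals whose intersection is $\Sing(\pi)$. Give $e_I \otimes e_J$
the weight $\sum_{j \in J} j - \sum_{i \in I} i$. By \eqref{expansion}, both $\phi(\pi)$
and $\Phi(\pi)$ have a unique term of largest weight, namely
$\pm\, e_{\Min(\pi)} \otimes e_{\Max(\pi)}$. It suffices to show that these leading terms
are distinct for distinct noncrossing partitions.

We recover $\pi \in NC(n)$ from $\Min(\pi)$ and $\Max(\pi)$ by scanning $j = 1,\dots,n$.
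If $j \in \Min(\pi)$, it starts a new block. Otherwise $j$ belongs to a block $B$ which has
been started but has not yet received an element of $\Max(\pi)$. Among such blocks, $B$ is
the one started last, since a later one $C$ would give the crossing
$\min B < \min C < j < \max C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Lemmas~\ref{intertwine} and~\ref{independent}, the map $\phi$ identifies $V(n)$ with a
$\star$-submodule of $E$, and it identifies $\tau_i$ with the action of $s_i$. Hence
$s_i \mapsto \tau_i$ is a representation, and
\begin{equation}
\label{embedding}
\phi(w.v) = w \star \phi(v) \qquad (w \in \symm_n,\ v \in V(n)).
\end{equation}
The operators $\tau_i$ have integer matrices and preserve each $V(n,k,s)$.
\end{proof}

\begin{example}
Let $n=4$ and abbreviate $\langle I,J \rangle := e_I \otimes e_J + e_J \otimes e_I$. Then
\begin{align*}
\phi(12|34) &= \langle 13,24 \rangle + \langle 14,23 \rangle, \\
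\phi(14|23) &= -\langle 12,34 \rangle - \langle 13,24 \rangle, \\
\phi(13|24) &= \langle 12,34 \rangle - \langle 14,23 \rangle.
\end{align*}
These three vectors sum to zero, which is the Ptolemy relation.
\end{example}

\section{The isomorphism type}
\label{Module}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
First let $s=0$ and $n \geq 2k > 0$. The nonzero space $N := \phi(V(n,k,0))$ lies in
\[
M := \mathrm{span}\{e_I \otimes e_J : |I|=|J|=k,\ I \cap J = \varnothing\}.
\]
On $M$ the $\star$ action is the ordinary action multiplied by the sign character. So $N$
is a submodule of $M$ for the ordinary action, and $N \cong V(n,k,0) \otimes \sign$. We
use the ordinary action on $N$ and $M$.

Each spanning vector $\phi(\pi)$ of $N$ is fixed by
$\symm_{B_1} \times \cdots \times \symm_{B_k}$, where $B_1,\dots,B_k$ are the blocks of
$\pi$. It therefore generates a quotient of the module induced from the trivial
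representation of this group. By Pieri's rule, each of the $k$ factors adds at most one
row. Hence every constituent $S^\mu$ of $N$ has at most $k$ rows.

On the other hand,
\[
M \cong \Ind_{\symm_{n-2k} \times \symm_k \times \symm_k}^{\symm_n}
(\triv \otimes \sign \otimes \sign).
\]
The multiplicity of $S^\mu$ in $M$ is thus the number of ways to build $\mu$ from a row of
length $n-2k$ by twice adding $k$ boxes in distinct rows. If $\mu$ has at most $k$ rows,
both steps must use all of the rows $1,\dots,k$. This forces $\mu = (n-2k+2,2^{k-1})$,
with multiplicity one. Consequently $N \cong S^\mu$ for this $\mu$, and
$V(n,k,0) \cong S^{\mu'} = S^{(k,k,1^{n-2k})}$.

For general $s$, write $V(n,k,s) = \bigoplus_{|S|=s} V_S$, where $V_S$ is spanned by the
partitions with singleton set $S$. By Lemma~\ref{noncrossing} we have $w.V_S = V_{w(S)}$.
So $V(n,k,s)$ is induced from the action of $\symm_{n-s} \times \symm_s$ on $V_S$ for
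$S = \{n-s+1,\dots,n\}$. By Definition~\ref{tau}, the first factor acts on this space as it
does on $V(n-s,k-s,0)$, and the second acts trivially. This proves the formula. (If
$k=s$, a nonzero module has $n=s$. It is trivial, and the shape in the formula is empty.)
\end{proof}

\section{Resolving crossings, rotation, and reflection}
\label{Resolving}

\begin{proof}[Proof of Theorem~\ref{main}(3) and (4)]
Every set partition can be permuted into one whose blocks are intervals. So it equals
$\pm\, w \star \pi$ for some $w \in \symm_n$ and $\pi \in NC(n)$. By \eqref{equivariant}
and \eqref{embedding}, we have $\phi(w \star \pi) = \phi(w.\pi)$. Hence
$\phi(P(n)) = \phi(V(n))$, and we may define
\[
p := (\phi|_{V(n)})^{-1} \circ \phi : P(n) \longrightarrow V(n).
\]
This map is equivariant and is the identity on $V(n)$. Any map with these two properties
satisfies
\begin{equation}
\label{p-formula}
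p(w \star \pi) = w.\pi \qquad (w \in \symm_n,\ \pi \in NC(n)).
\end{equation}
Thus $p$ is unique and has integer coefficients. If $s_i(\pi)$ has a crossing, then
$s_i \star \pi = -s_i(\pi)$, and \eqref{p-formula} gives $p(s_i(\pi)) = -\tau_i(\pi)$.

If $w(\pi)$ is noncrossing, then $p$ fixes $w \star \pi$, and \eqref{p-formula} becomes
$w \star \pi = w.\pi$. This applies to every $\pi \in NC(n)$ when $w$ is the long cycle
$c = (1,2,\dots,n)$ or the long element $w_0: j \mapsto n+1-j$. If $\pi$ has no
singletons, then $w \star \pi = \sign(w)\, w(\pi)$. Finally, $\sign(c) = (-1)^{n-1}$ and
$\sign(w_0) = (-1)^{\lfloor n/2 \rfloor}$.
\end{proof}

Two further facts from \cite{Rhoades} follow at once. Since $\sigma = -p$ on almost
noncrossing partitions, $\sigma$ does not depend on the index $i$ used to compute it. Also,
the transposition $(1,n) = c\,s_{n-1}c^{-1}$ acts on $V(n,k,0)$ by $\tau_{n-1}$ conjugated
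by rotation.

\section{Applications to cyclic sieving}
\label{Applications}

Let $\zeta = e^{2\pi i/n}$, and let $Y \subseteq NC(n)$ be stable under the rotation $c$.
We say that $Y$ \emph{exhibits cyclic sieving} with the polynomial $X(q)$ if the number
$|Y^{c^d}|$ of partitions in $Y$ fixed by $c^d$ equals $X(\zeta^d)$ for every $d$. We use
the usual $q$-integers, $q$-factorials, and $q$-binomial coefficients.

\begin{corollary}[Pechenik \cite{Pechenik}; Reiner--Stanton--White \cite{RSW}]
\label{csp}
The following sets exhibit cyclic sieving.
\begin{enumerate}
\item $NC(n,k,0)$, for $n \geq 2k > 0$, with
$\displaystyle X(q) = \frac{[n]!_q}{[n-k+1]_q\,[n-k]_q\,[k]!_q\,[k-1]!_q\,[n-2k]!_q}$.
\item $NC(n,k)$, for $n \geq k > 0$, with
$\displaystyle \Nar_q(n,k) = \frac{1}{[n]_q}\qbinom{n}{k}\qbinom{n}{k-1}$.
\item $NC(n)$, with $\displaystyle \Cat_q(n) = \frac{1}{[n+1]_q}\qbinom{2n}{n}$.
\end{enumerate}
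\end{corollary}

Parts (1) and (3) follow the route of \cite{Rhoades}. For (2), the untruncated tensors
$\Phi(\pi)$ give a direct argument.

\begin{proof}
In (1) and (2) it is enough to prove cyclic sieving with the stated polynomial multiplied
by $q^{k(k-1)}$. Indeed, if $c^d$ has no fixed points, the factor does not affect
vanishing. Suppose instead that $c^d$ has order $m$ and fixes a noncrossing partition with
$k$ blocks. Place $[n]$ at the vertices of a regular polygon. A block fixed by a nontrivial
rotation contains the center in its convex hull, so there is at most one such block. The
other blocks form orbits of size $m$. Hence $m$ divides $k$ or $k-1$, and
$\zeta^{dk(k-1)} = 1$.

(1) By Theorem~\ref{main}, the long cycle permutes the basis of
$V(n,k,0) \otimes \sign \cong S^\mu$ by rotation, where $\mu = (n-2k+2,2^{k-1})$. Springer's
theorem \cite{Springer}, with the $q$-hook length formula \cite[Section 7.21]{Stanley},
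says that the trace of $c^d$ on $S^\mu$ is the value at $q = \zeta^d$ of
\[
q^{\sum_j (j-1)\mu_j}\, \frac{[n]!_q}{\prod_h [h]_q},
\]
where $h$ runs over the hook lengths of $\mu$. For our $\mu$ this is $q^{k(k-1)}X(q)$.

(2) Let $H := \CC^n/\CC x_{[n]}$, and let $W$ be the span of the tensors $u \otimes u$ with
$u \in \bigwedge^{k-1} H$ decomposable. This is the irreducible $GL(H)$-module of highest
weight $(2^{k-1})$, whose character is the Schur polynomial $s_{(2^{k-1})}$
\cite[Chapters 8 and 9]{Fulton}. The hook content formula \cite[Section 7.21]{Stanley}
gives, as observed in \cite{Branden},
\begin{equation}
\label{content}
s_{(2^{k-1})}(q,q^2,\dots,q^{n-1}) = q^{k(k-1)}\,\Nar_q(n,k).
\end{equation}
In particular, $\dim W$ is the Narayana number, which equals $|NC(n,k)|$ \cite{Kreweras}.

Applying $u \mapsto x_{[n]} \wedge u$ to both tensor factors embeds $W$ in $\CC \otimes E$,
equivariantly for the ordinary action. Since
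\[
x_{B_1} \wedge x_{B_2} \wedge \cdots \wedge x_{B_k}
= x_{[n]} \wedge x_{B_2} \wedge \cdots \wedge x_{B_k},
\]
the image contains $\Phi(\pi)$ for all $\pi \in NC(n,k)$. By Lemma~\ref{independent} these
vectors form a basis of the image, and $c$ permutes them by rotation. The eigenvalues of
$c$ on $H$ are $\zeta,\dots,\zeta^{n-1}$. So the number of fixed points of $c^d$ is the
value of \eqref{content} at $q = \zeta^d$.

(3) Sum \eqref{content} over $k$. The $q$-Vandermonde identity gives
\[
\sum_{k=1}^n q^{k(k-1)}\,\Nar_q(n,k)
= \frac{1}{[n+1]_q} \sum_{k=1}^n q^{k(k-1)} \qbinom{n+1}{k}\qbinom{n-1}{n-k}
= \Cat_q(n). \qedhere
\]
\end{proof}

\section{Closing remarks}
\label{Closing}

We record the relation to \cite{KR}; it is not used above. In anticommuting variables
$\theta_1,\dots,\theta_n,\xi_1,\dots,\xi_n$, the block operator of $B$ is
$\sum \xi_i\,\partial/\partial\theta_j$. The sum is over $i,j \in B$, with $i \neq j$ unless
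$B$ is a singleton. The fermion $F_\pi$ is obtained by applying the operators of all the
blocks of $\pi$ to $\theta_1 \cdots \theta_n$. Up to a sign depending only on the number of
blocks, $F_\pi$ is the image of $\phi(\pi)$ under the linear isomorphism
\[
e_I \otimes e_J \longmapsto \xi_I\,\partial_J(\theta_1 \cdots \theta_n),
\]
where $\xi_I$ and $\partial_J$ are the increasing products of the $\xi_i$ for $i \in I$ and
of the $\partial/\partial\theta_j$ for $j \in J$.

The sign convention of \cite{KR} differs from that of \cite{Rhoades}: it sets
$\tau_i(\pi) = -s_i(\pi)$ in case (i). Our proof covers this version as well, on replacing
$\varepsilon(w,S)$ by $\sign(w)$ throughout. The trivial representation of $\symm_s$ in
Theorem~\ref{main}(2) then becomes the sign representation.

\begin{thebibliography}{99}

\bibitem{Branden} P. Br\"and\'en, $q$-Narayana numbers and the flag $h$-vector of
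$J(\mathbf{2} \times \mathbf{n})$, \emph{Discrete Math.} {\bf 281} (2004), 67--81.

\bibitem{BGKT} B. Bychkov, V. Gorbounov, A. Kazakov, and D. Talalaev, Electrical networks,
Lagrangian Grassmannians, and symplectic groups, \emph{Mosc. Math. J.} {\bf 23} (2023).

\bibitem{Chaiken} S. Chaiken, A combinatorial proof of the all minors matrix tree theorem,
\emph{SIAM J. Algebraic Discrete Methods} {\bf 3} (1982), 319--329.

\bibitem{FPPS} C. Fraser, R. Patrias, O. Pechenik, and J. Striker, Web invariants for
flamingo Specht modules, arXiv:2308.07256.

\bibitem{Fulton} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{KW} R. Kenyon and D. Wilson, Boundary partitions in trees and dimers,
\emph{Trans. Amer. Math. Soc.} {\bf 363} (2011), 1325--1364.

\bibitem{Kim} J. Kim, An embedding of the skein action on set partitions into the skein
action on matchings, \emph{Electron. J. Combin.} {\bf 31} (2024), Paper 1.17.

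\bibitem{KR} J. Kim and B. Rhoades, Set partitions, fermions, and skein relations,
\emph{Int. Math. Res. Not. IMRN} (2023), no.~11; arXiv:2109.06373.

\bibitem{Kreweras} G. Kreweras, Sur les partitions non crois\'ees d'un cycle,
\emph{Discrete Math.} {\bf 1} (1972), 333--350.

\bibitem{Lam} T. Lam, Electroid varieties and a compactification of the space of electrical
networks, \emph{Adv. Math.} {\bf 338} (2018), 549--600.

\bibitem{PPS} R. Patrias, O. Pechenik, and J. Striker, A web basis of invariant polynomials
from noncrossing partitions, \emph{Adv. Math.} {\bf 408} (2022); arXiv:2112.05781.

\bibitem{Pechenik} O. Pechenik, Cyclic sieving of increasing tableaux and small Schr\"oder
paths, \emph{J. Combin. Theory Ser. A} {\bf 125} (2014), 357--378.

\bibitem{RSW} V. Reiner, D. Stanton, and D. White, The cyclic sieving phenomenon,
\emph{J. Combin. Theory Ser. A} {\bf 108} (2004), 17--50.

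\bibitem{Rhoades} B. Rhoades, A skein action of the symmetric group on noncrossing
partitions, \emph{J. Algebraic Combin.} {\bf 45} (2017), 81--127; arXiv:1501.04680.

\bibitem{Springer} T. A. Springer, Regular elements of finite reflection groups,
\emph{Invent. Math.} {\bf 25} (1974), 159--198.

\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge
University Press, 1999.

\end{thebibliography}

\end{document}
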